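# GIBBS MEASURES AND NONCOMMUTATIVE SYMMETRIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A map $\psi$ from a subshift of finite type to a countable group determines a subrelation of the homoclinic relation, in which coordinate changes must preserve the ordered products of $\psi$ along orbits. Petersen and Schmidt proved that Gibbs measures are ergodic for this subrelation when $\psi$ is continuous and the group has finite conjugacy classes. We show that ergodicity holds for all measurable $\psi$ for which the subrelation is defined if and only if the group is FC-hypercentral. These are also exactly the groups for which Schmidt's theorem on tail fields of products holds. For maps with finite expected coding length, ergodicity always holds if and only if the group has no free subsemigroup and no ICC section mapping onto $\mathbb Z$. For continuous maps we obtain ergodicity for all groups of subexponential growth and all torsion groups, and we give a necessary and sufficient condition for linear and for elementary amenable groups.

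## 1. INTRODUCTION

A Gibbs measure on a mixing subshift of finite type (SFT) is ergodic for the homoclinic relation $R_A$, which identifies sequences differing in finitely many coordinates. Ergodicity often survives when the changes are required to conserve something. Given a map $\psi$ with values in a countable group $\mathcal G$, let $S_A^\psi$ consist of the homoclinic pairs for which the products $\psi(\sigma^{-n}x)\cdots\psi(\sigma^nx)$ agree for all large $n$. When $\psi$ counts symbols, ergodicity under $S_A^\psi$ is a form of the Hewitt–Savage law. Petersen and Schmidt [16, Theorem 3.3] proved it for every continuous $\psi$ when $\mathcal G$ has finite conjugacy classes.

Related results for abelian groups are due to Berbee and den Hollander [3], Schmidt [19], and Aaronson, Nakada and Sarig [1]. The strongest nonabelian result known to us is that of Schmidt [20]: if $\mathcal G$ has finite conjugacy classes, then the two-sided tail field of any stationary $\mathcal G$-valued process coincides with the tail field of its two-sided products. The hypothesis on the group is restrictive, since a finitely generated group satisfying it is virtually abelian.

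We determine how far these theorems extend. The answer depends on the regularity of $\psi$. If we assume only that the cocycles defining $S_A^\psi$ exist, then ergodicity holds for all $\psi$ precisely when $\mathcal G$ is FC-hypercentral, and the same condition is necessary and sufficient for Schmidt's theorem (Theorem 3.1). For any other group there is an almost everywhere continuous $\psi$ for which $S_A^\psi$ is the equality relation. If $\psi$ is required to have finite expected coding length, ergodicity holds for all $\psi$ precisely when $\mathcal G$ has no free subsemigroup and no indicable ICC section (Theorem 5.1). The latter condition also characterizes the groups in which two-sided products of independent, identically distributed (i.i.d.) variables always have trivial tail.

For continuous $\psi$, the setting of [16], Theorem 6.1 covers all torsion groups and all groups of subexponential growth. It shows that a linear or elementary amenable group qualifies if and only if it is locally virtually nilpotent. In an arbitrary group, one periodic orbit whose product has finite order is enough (Theorem 6.2). We do not characterize the groups that qualify for continuous maps among all countable groups. The natural guess, that they are the groups without free subsemigroups, is false (Example 7.1).

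Several ideas in the proofs have earlier sources. That distant coordinate changes nearly preserve a measurable set is central to [16, 19, 20], and the recurrence argument in Proposition 3.2 follows [16, Lemma 3.4]. FC-hypercentral groups are the Choquet–Deny groups, by Jaworski [10] and Frisch, Hartman, Tamuz and Vahidi Ferdowsi [7]. Our counterexamples use the switching elements of [8, 7], and the decoding of a product from its largest factor developed by Erschler and Kaimanovich [6]. The entropy hypothesis of Section 4 is that of the Liouville criterion [12]; compare also [3, 17]. For independent increments, Theorem 5.3 is closely related to the zero-two law and the double ergodicity of the Poisson boundary [11].

## 2. BACKGROUND

**2.1. Equivalence relations.** Let $E$ be a countable alphabet, $\sigma$ the left shift on $E^{\mathbb Z}$, $\mu$ a shift-invariant probability measure, and $R$ the homoclinic relation. For a Borel map $\psi\colon E^{\mathbb Z}\to\mathcal G$ and an interval $I=\{a,\dots,b\}$ put
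$$\psi_I(x)=\psi(\sigma^ax)\cdots\psi(\sigma^bx).$$
We call $\psi$ *admissible* if there is a shift-invariant conull Borel set $X$ such that, for homoclinic $x,x'\in X$, we have $\psi(\sigma^kx)=\psi(\sigma^kx')$ for all but finitely many $k$. This is exactly the condition for the limits defining the cocycles in [16, (3.9)] to exist on a conull set. The relation [16, (3.13)] is then
$$S^\psi=\{(x,x')\in R\cap X^2:\ \psi_I(x)=\psi_I(x')\text{ for all sufficiently large }I\}.$$
If $\mathcal Z$ is a normal subgroup, $\psi\mathcal Z$ denotes the induced map to $\mathcal G/\mathcal Z$.

For a Borel subrelation $S\subset R$, let $\mathcal I(S)$ consist of the Borel sets whose indicators are constant on $S$-classes after a null set is removed from the space. Each such set agrees almost everywhere with an $S$-saturated Borel set. The measure is *ergodic* under $S$ if $\mathcal I(S)$ is trivial. Always $\mathcal I(R)\subset\mathcal I(S^\psi)$.

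For a stationary $\mathcal G$-valued process $(Y_k)$, take $E=\mathcal G$ and $\psi(x)=x_0$. Modulo null sets, $\mathcal I(R)$ and $\mathcal I(S^\psi)$ are then the tail fields
$$\mathcal T=\bigcap_M\sigma(Y_k:|k|\ge M),\qquad \mathcal T^*=\bigcap_M\sigma(Y_{-m}\cdots Y_n:m,n\ge M).$$

Two reductions will be used for general $\mu$. First, the injective recoding $x\mapsto(x_k,\psi(\sigma^kx))_{k\in\mathbb Z}$ carries $R\cap X^2$ onto the homoclinic relation of its image. We may therefore assume that $\psi$ depends only on $x_0$. In that case $\psi(u)$ denotes the product along a word $u$.

Second, we may assume that $R\cap X^2$ is nonsingular, meaning that null sets have null saturations. Indeed, let $(\gamma_j)$ enumerate a countable group of Borel automorphisms generating $R$, and put $\tilde\mu=\sum_{j\ge1}2^{-j}\gamma_j\mu$. Then intersect $X$ with all shifts of the set $\{d\mu/d\tilde\mu>0\}$.

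**Lemma 2.1.** *Let $W\colon D\to E^{\mathbb Z}$ be a Borel map on a Borel set $D$, with $W_*(\mu|_D)\ll\mu$. Suppose there are integers $m\ge0$ and $d$ such that $(Wx)_i=x_i$ for $i<0$ and $(Wx)_i=x_{i-d}$ for $i\ge m$. Put $W_k=\sigma^{-k}W\sigma^k$. Then for every Borel set $B$,*
$$\lim_{k\to+\infty}\mu\{x\in\sigma^{-k}D:1_B(W_kx)\ne1_B(x)\}=0,$$
$$\lim_{k\to-\infty}\mu\{x\in\sigma^{-k}D:1_B(W_kx)\ne1_B(\sigma^{-d}x)\}=0.$$

*Proof.* If $B$ depends on finitely many coordinates, the sets in question are eventually empty. By shift-invariance, $\mu(W_k^{-1}N)\to0$ as $\mu(N)\to0$, uniformly in $k$. The general case follows by approximating $B$. □

**2.2. Gibbs measures.** Throughout, $\Sigma_A$ is a two-sided SFT given by an irreducible aperiodic 0-1-matrix $A$ on at least two symbols, $\phi$ has summable variation, and $\mu_\phi$ is its Gibbs measure. On $\Sigma_A$ we write $R_A$ and $S_A^\psi$. By [16, Theorem 3.1], $\mu_\phi$ is nonsingular and ergodic under $R_A$, and it is $K$ under $\sigma$. In particular it is mixing of all orders.

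Write $[u]$ for the cylinder of a word $u$ starting at time $0$. The Gibbs inequalities [4, 13] give constants $\kappa\ge1$ and $0<\eta\le\theta<1$ such that, whenever $uv$ is allowed,
$$\kappa^{-1}\mu_\phi[u]\mu_\phi[v]\le\mu_\phi[uv]\le\kappa\,\mu_\phi[u]\mu_\phi[v],\qquad \eta^{|u|}\le\mu_\phi[u]\le\kappa\theta^{|u|}.\tag{2.1}$$
Fix $L$ with $A^{L+1}>0$. Inserting a connecting word of length $L$, we obtain $c>0$ such that, for all allowed $u$ and $v$,
$$\mu_\phi([u]\cap\sigma^{-|u|-L}[v])\ge c\,\mu_\phi[u]\mu_\phi[v].\tag{2.2}$$

The *coding radius* $r(x)$ of $\psi\colon\Sigma_A\to\mathcal G$ is the least $r\ge 0$ such that $\psi$ is constant on the cylinder determined by $x_{-r}\dots x_r$, and is $\infty$ if there is none. Allowing a modification of $\psi$ on a null set, we call $\psi$ *finitary* if $r<\infty$ a.e., and say that it has *finite expected coding length* if $\int r\,d\mu_\phi<\infty$. In the latter case $r(\sigma^kx)=o(|k|)$ a.e., so $\psi$ is admissible.

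**2.3. Groups.** The *FC-centre* of $\mathcal G$ is the normal subgroup of elements with finitely many conjugates. A nontrivial group with trivial FC-centre is *ICC*. Put $\mathcal Z_0=\{1\}$, let $\mathcal Z_{\alpha+1}/\mathcal Z_\alpha$ be the FC-centre of $\mathcal G/\mathcal Z_\alpha$, and take unions at limit ordinals. The terminal group $\mathrm{FC}_\infty(\mathcal G)$ is the *FC-hypercentre*, and the quotient by it is trivial or ICC. If this quotient is trivial, $\mathcal G$ is *FC-hypercentral*. For finitely generated groups this is equivalent to being virtually nilpotent (see [6, 7]).

A *section* is a quotient of a subgroup. A group is *indicable* if it maps onto $\mathbb Z$. A *free subsemigroup* always means one on two generators. We use three published facts.

(G1) A group is not a finite union of cosets of subgroups of infinite index [15].

(G2) A finitely generated group that is linear or elementary amenable is virtually nilpotent or contains a free subsemigroup [5, 18, 21].

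(G3) In a group without free subsemigroups, $\langle t^igt^{-i}:i\in\mathbb Z\rangle$ is finitely generated for all $g,t$ [14, Lemma 1].

Given a finite set $F\subset\mathcal G$, we say that $s$ *switches* $F$ if $FsF\cap F=\varnothing$ and $(a,b)\mapsto asb$ is injective on $F\times F$. The next lemma is a coset version of the existence of switching elements [8, 6].

**Lemma 2.2.** *Let $\mathcal N$ be a subgroup of a nontrivial group $\mathcal G$. Suppose that, for every $g\ne1$ in $\mathcal G$, the centralizer of $g$ in $\mathcal N$ has infinite index in $\mathcal N$. Then every finite set $F$ is switched by some element of each coset $\mathcal Nt$.*

*Proof.* Write $s=nt$. The group $\mathcal N$ is infinite, and the first requirement excludes only finitely many $n$. If $asb=a'sb'$ with $(a,b)\ne(a',b')$, then $g=a'^{-1}a\ne1$ and $n^{-1}gn=tb'b^{-1}t^{-1}$. This confines $n$ to one coset of the centralizer of $g$ in $\mathcal N$. Now apply (G1). □

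## 3. ADMISSIBLE MAPS AND FC-HYPERCENTRAL GROUPS

Fix any $A$ and $\phi$ as in Section 2.2.

**Theorem 3.1.** *For a countable group $\mathcal G$ the following conditions are equivalent.*

1. *$\mathcal G$ is FC-hypercentral.*
2. *$\mathcal I(S^\psi)=\mathcal I(R)$ for every shift-invariant probability measure over a countable alphabet and every admissible $\mathcal G$-valued $\psi$.*
3. *$\mathcal T^*=\mathcal T$ modulo null sets for every stationary $\mathcal G$-valued process.*
4. *$\mu_\phi$ is ergodic under $S_A^\psi$ for every admissible $\psi\colon\Sigma_A\to\mathcal G$.*

*If they fail, there is a finitary admissible $\psi\colon\Sigma_A\to\mathcal G$ for which $S_A^\psi$ is the equality relation on a conull set.*

The two directions rest on the following two propositions. The first holds for every countable group and every shift-invariant $\mu$.

**Proposition 3.2.** *If $\psi$ is admissible and $\mathcal Z=\mathrm{FC}_\infty(\mathcal G)$, then $\mathcal I(S^\psi)=\mathcal I(S^{\psi\mathcal Z})$.*

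*Proof.* Make both reductions of Section 2.1. For words $u,v$ of the same length $m$, let $V$ replace $u$ by $v$ at the times $0,\dots,m-1$. We restrict $V$ to $D=\{x\in X\cap[u]:Vx\in X\}$ and put $V_k=\sigma^{-k}V\sigma^k$. By nonsingularity, $B\in\mathcal I(S^\psi)$ if and only if
$$1_B\circ V_k=1_B\quad\text{a.e. on }\sigma^{-k}D\tag{3.1}$$
for all $k$ and all such $u,v$ with $\psi(u)=\psi(v)$.

Let $B\in\mathcal I(S^\psi)$. We first prove (3.1) when $\psi(v)=z\psi(u)$ with $z\in\mathcal Z_1$. Since $\mathcal I(S^\psi)$ is shift-invariant, it suffices to treat $k=0$. Suppose that
$$D'=\{x\in D:1_B(Vx)\ne1_B(x)\}$$
has positive measure.

The centralizer $\mathcal C$ of $z$ has finite index. The map $(x,\mathcal Cg)\mapsto(\sigma x,\mathcal Cg\psi(x))$ preserves the product of $\mu$ with the uniform measure on the cosets. The mean ergodic theorem, applied to the indicator of $D'\times\{\mathcal C\}$, shows that the sets
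$$F_k=\{x\in D'\cap\sigma^{-k}D':\psi_{[0,k)}(x)\in\mathcal C\}$$
satisfy $\limsup_{k\to\infty}\mu(F_k)>0$.

Take $k\ge m$ and $x\in F_k$, and write $g=\psi_{[0,k)}(x)$. The points $Vx$ and $V_kx$ agree outside $[0,k+m)$. Their products over this interval are $zg\psi(u)$ and $gz\psi(u)$, which are equal. Hence, for a.e. $x\in F_k$,
$$1_B(V_kx)=1_B(Vx)\ne1_B(x).$$
This contradicts Lemma 2.1. Therefore $\mathcal I(S^\psi)=\mathcal I(S^{\psi\mathcal Z_1})$.

We now obtain $\mathcal I(S^\psi)=\mathcal I(S^{\psi\mathcal Z_\alpha})$ by transfinite induction. At a successor ordinal, apply the above to $\mathcal G/\mathcal Z_\alpha$. At a limit ordinal $\alpha$, any pair $u,v$ with $\psi(v)\psi(u)^{-1}\in\mathcal Z_\alpha$ has this quotient in some $\mathcal Z_\beta$ with $\beta<\alpha$, so (3.1) is already known for it. □

For the converse, call a word over an ordered alphabet *peaked* if each of its nonempty subwords contains its largest letter exactly once.

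**Proposition 3.3.** *There are an alphabet $\Lambda$ with the order type of $\mathbb N$, a shift-invariant conull Borel set $X\subset\Sigma_A$, and a finitary map $\lambda\colon X\to\Lambda$ with the following properties.*

1. *$\lambda(x)$ determines $x_0$.*
2. *Every finite subword of $(\lambda(\sigma^ix))_{i\in\mathbb Z}$ is peaked.*
3. *Homoclinic points of $X$ have homoclinic $\lambda$-sequences.*

*Proof.* Write $\mu=\mu_\phi$. By (2.1), for each $k\ge1$ we can choose the cylinder $C_k$ of an allowed word of length $m_k\ge k!$ such that $m_k\mu(C_k)\le2^{-k}$. Let $\tau_k(x)=\min\{j\ge0:\sigma^jx\in C_k\}$. Let $U_k$ be the set where the residue of $\tau_k$ modulo $k\cdot k!$ is less than $k!$. Note that $U_1$ contains every point with $\tau_1<\infty$.

The numbers $\mu(\tau_k=j)$ are nonincreasing in $j$. Thus the first block of $k!$ values of $\tau_k$ occurring in $U_k$ has mass at most $k!\,\mu(C_k)$. Each later block has at most $1/k$ times the mass of the preceding $k\cdot k!$ values. It follows that $\mu(U_k)\le2^{-k}+1/k$.

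Let $X$ be the set of points $x$ such that:

- the orbit of $x$ visits every $C_k$ infinitely often in both directions;
- the orbit avoids $\bigcap_kU_k$;
- for each $n$ and all sufficiently large $k$, there is no visit to $C_k$ at a time in $(-n-m_k,n]$.

This set is shift-invariant, and it is conull by ergodicity and the Borel–Cantelli lemma. On $X$ define the *level*
$$l(x)=\max\{k:x\in U_1\cap\dots\cap U_k\}.$$

Every interval of $(k+1)!$ times contains $k!$ consecutive visits to $U_k$. Indeed, suppose one of its first $k!$ times is not a visit. From that time the residue of $\tau_k$ decreases by one at each step, and it passes through $k!-1,\dots,0$ in fewer than $k\cdot k!$ steps. By induction on $k$, every interval of $(k+1)!$ times therefore contains a time of level at least $k$. Consequently
$$\delta(x)=\min\{j\ge1:l(\sigma^jx)>l(x)\}\le(l(x)+2)!.$$

Put $\lambda(x)=(l(x),\delta(x),x_0)$, and let $\Lambda$ be the set of triples satisfying this bound, ordered lexicographically. Each letter has finitely many predecessors. Each value $\lambda(x)$ is determined by finitely many coordinates of $x$, and (1) is clear. Two times with the same $l$ and $\delta$ must have a time of higher level between them, which gives (2).

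Let $x,x'\in X$ be homoclinic. Their sets of visiting times to $C_k$ differ by a finite set for each $k$, and coincide for all large $k$. The same then holds for $U_k$. Hence their level sequences agree outside a finite interval $I$.

The values of $\delta$ agree to the right of $I$. Choose a time $p$ to the left of $I$ whose level exceeds all levels in $I$ of both points. Consider a time $i<p$. If its level is lower than that of $p$, the next higher level occurs no later than $p$. Otherwise no time in $I$ has higher level than $i$, for either point. In both cases the two values of $\delta$ at $i$ agree. This proves (3). □

*Proof of Theorem 3.1.* Proposition 3.2 gives (1)⇒(2), and (2) implies (3) and (4).

Suppose (1) fails, so that $\mathcal G$ has an ICC quotient $\bar{\mathcal G}$. A peaked word in $j$ letters has length less than $2^j$, so there are only finitely many of them. Using Lemma 2.2 with $\mathcal N=\bar{\mathcal G}$, choose elements $s_\lambda\in\bar{\mathcal G}$, $\lambda\in\Lambda$, inductively. We require $s_\lambda$ to switch the set of products along peaked words in letters smaller than $\lambda$, including the empty word.

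Distinct peaked words then have distinct products. To see this, suppose two such words have equal products, and let $\lambda$ be the largest letter in either. By the first switching condition, $\lambda$ occurs in both. By the second, the parts to its left have equal products, as do the parts to its right. Induction shows that the words are equal.

Let $\psi(x)$ be a fixed lift of $s_{\lambda(x)}$ to $\mathcal G$. This map is finitary and admissible. On $X$, the product $\psi_I(x)$ determines $x_i$ for all $i\in I$. Hence $S_A^\psi$ is equality on $X$, and (4) fails.

For the process $Y_k=\psi\circ\sigma^k$, the field $\mathcal T^*$ is therefore the whole sigma-algebra modulo null sets. By admissibility, every event in $\mathcal T$ belongs to $\mathcal I(R_A)$, so $\mathcal T$ is trivial. Thus (3) fails as well. □

## 4. PRODUCTS WITH SUBLINEAR ENTROPY

In this section $\mu$ is any shift-invariant probability measure over a countable alphabet, $\mathcal G$ is any countable group, and $H$ denotes Shannon entropy.

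**Theorem 4.1.** *If $\psi$ is admissible and $H(\psi_{[0,n)})=o(n)$, then $\mathcal I(S^\psi)=\mathcal I(R)$.*

*Proof.* We may assume that $\psi$ depends only on $x_0$. Let $\mathcal F_I$ be generated by the coordinates outside a finite interval $I$. Modulo null sets, every member of $\mathcal I(S^\psi)$ is measurable with respect to $\mathcal F_I\vee\sigma(\psi_I)$, for every $I$.

Suppose $B\in\mathcal I(S^\psi)\smallsetminus\mathcal I(R)$. Then $\varepsilon=H(1_B\mid\mathcal F_I)>0$ for some $I$, and enlarging $I$ cannot decrease this conditional entropy. Enlarge $I$ so that there is a set $C$, depending only on the coordinates in $I$, with $H(1_{B\triangle C})<\varepsilon/3$. Then $H(1_C\mid\mathcal F_I)\ge2\varepsilon/3$.

Put $m=|I|$, $I_j=I+jm$, $B_j=\sigma^{-jm}B$, $C_j=\sigma^{-jm}C$, and $J=I_0\cup\dots\cup I_{p-1}$. The field $\mathcal F_{I_j}$ contains $\mathcal F_J$ and all $C_i$ with $i\ne j$. The chain rule therefore gives
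$$H(1_{C_0},\dots,1_{C_{p-1}}\mid\mathcal F_J)\ge\sum_{j<p}H(1_{C_j}\mid\mathcal F_{I_j})\ge2p\varepsilon/3.$$
On the other hand, every $B_j$ is determined by $\mathcal F_J$ and $\psi_J$, so
$$H(1_{C_0},\dots,1_{C_{p-1}}\mid\mathcal F_J)\le H(\psi_J)+p\varepsilon/3.$$
Thus $H(\psi_{[0,pm)})\ge p\varepsilon/3$ for every $p$, contrary to the hypothesis. □

**Corollary 4.2.** *If an admissible $\psi$ takes finitely many values, and these generate a group of subexponential growth, then $\mathcal I(S^\psi)=\mathcal I(R)$. In particular $\mathcal T^*=\mathcal T$ for every finite-valued stationary process in a group of subexponential growth.*

## 5. MAPS WITH FINITE EXPECTED CODING LENGTH

Again fix any $A$ and $\phi$, and write $\mu=\mu_\phi$.

**Theorem 5.1.** *For a countable group $\mathcal G$ the following conditions are equivalent.*

1. *$\mathcal G$ has no free subsemigroup and no indicable ICC section.*
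2. *$\mu_\phi$ is ergodic under $S_A^\psi$ for every $\psi\colon\Sigma_A\to\mathcal G$ with finite expected coding length.*
3. *$\mathcal T^*$ is trivial for every i.i.d. sequence in $\mathcal G$.*

Every torsion group satisfies (1), whether or not it is amenable. To prove the theorem we cut orbits into pieces that can be replaced freely, even by pieces of other lengths.

Let $\psi$ have finite expected coding length, with $\mathcal G$ arbitrary for the moment. Since $r(\sigma^kx)=o(|k|)$ a.e., we can choose $M\ge0$ and a word $w$ such that
$$Q=\{x\in\Sigma_A:x_{-M}\dots x_M=w,\ \ r(\sigma^kx)\le|k|+M\text{ for all }k\}$$
has positive measure. A time $i$ is a *cut* of $x$ if $\sigma^ix\in Q$.

**Lemma 5.2.** *Let $x,y\in Q$, and let $z$ have the negative coordinates of $x$ and the nonnegative coordinates of $y$. Then $z\in Q$. The values of $r$ and $\psi$ and the cuts along the orbit of $z$ are those of $x$ at times $\le0$, and those of $y$ at times $\ge0$.*

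*Proof.* The point $z$ agrees with $x$ on $(-\infty,M]$ and with $y$ on $[-M,\infty)$. In particular $z\in\Sigma_A$. These half-lines contain the coding windows of $x$ at times $\le0$ and of $y$ at times $\ge0$, respectively. This proves the statement about $r$ and $\psi$.

For $i\ge0>k$, the inequality $r(\sigma^k\,\cdot)\le|k-i|+M$ holds automatically for both $y$ and $z$. Hence $i$ is a cut of $z$ if and only if it is a cut of $y$. The case $i\le0$ is symmetric. □

A *loop* is a word $u=x_0\dots x_{n-1}$, $n\ge1$, such that $0$ and $n$ are cuts of $x$. Let $D_u$ be the set of all $x$ displaying $u$ in this way. The *weight* of $u$ is $\psi_{[0,n)}(x)$. It depends only on $u$, because the relevant coding windows lie in $[-M,n+M]$, where all points of $D_u$ agree.

By Lemma 5.2, loops can be concatenated, and their weights multiply. Let $\mathcal P$ be the semigroup of weights, $\mathcal H$ the group it generates, and $\mathcal Z=\mathrm{FC}_\infty(\mathcal H)$.

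**Theorem 5.3.** *If two loops of different lengths have weights congruent modulo $\mathcal Z$, then $\mu_\phi$ is ergodic under $S_A^\psi$.*

*Proof.* First we replace $\psi$ by a map into $\mathcal H$. Work on the conull set where the coding radii along the orbit are finite and $o(|k|)$, and where the cuts are unbounded in both directions. Put $\psi'(x)=\psi_{[0,n)}(x)$ if $0$ is a cut and $n$ is the next cut. Put $\psi'(x)=1$ if $0$ is not a cut.

Two homoclinic points of this set have the same values of $r$ and $\psi$ outside a finite interval. The finitely many remaining radii impose no restriction on sufficiently distant cuts, so the two points have the same distant cuts. Thus $\psi'$ is admissible. Comparing products between distant cuts gives $S_A^{\psi'}=S_A^\psi$. By Proposition 3.2,
$$\mathcal I(S_A^\psi)=\mathcal I(S_A^{\psi'\mathcal Z}).\tag{5.1}$$

Next let $u,v$ be loops. Define $W\colon D_u\to D_v$ by replacing $u$ with $v$, keeping the negative coordinates fixed and shifting the remaining future by $d=|v|-|u|$. Lemma 5.2, used twice, shows that $W$ is well defined and leaves all other loops intact. For allowed words $aub$ and $avb$, (2.1) gives
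$$\mu[aub]\le\kappa^4\,\frac{\mu[u]}{\mu[v]}\,\mu[avb].$$
Hence $W_*(\mu|_{D_u})\ll\mu$. The same argument applies when $u$ is empty and $D_u=Q$, and it shows that $\mu(D_v)>0$ for every loop $v$.

Now take $u,v$ as in the hypothesis, so that $d\ne0$, and let $B\in\mathcal I(S_A^\psi)$. For large $k$, a point $x\in\sigma^kD_u\cap\sigma^{-k}D_u$ has the form $\dots ubu\dots$, where $b$ is a loop and the two copies of $u$ begin at $-k$ and $k$. Then
$$W_{-k}x=\dots vbu\dots,\qquad W_kx=\dots ubv\dots.$$
These two points agree outside $[-k,k+|v|)$, and so do their $\psi'$-sequences. Their products over this interval are congruent modulo $\mathcal Z$. By (5.1) and absolute continuity, $1_B(W_{-k}x)=1_B(W_kx)$ for a.e. such $x$.

Both parts of Lemma 2.1 now yield
$$\mu\big(\sigma^kD_u\cap(B\triangle\sigma^dB)\cap\sigma^{-k}D_u\big)\longrightarrow0.$$
By multiple mixing the limit is also $\mu(D_u)^2\mu(B\triangle\sigma^dB)$. So $B$ is $\sigma^d$-invariant, and hence has measure $0$ or $1$. □

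**Corollary 5.4.** *If $\mathcal G$ has no free subsemigroup and $\mu_\phi$ is not ergodic under $S_A^\psi$, then $\mathcal H/\mathcal Z$ is an indicable ICC group.*

*Proof.* By Theorem 5.3, the length of a loop is a function $\ell$ of the image of its weight in $\mathcal H/\mathcal Z$. This function is positive and additive on the image $\bar{\mathcal P}$ of $\mathcal P$.

Any $a,b\in\bar{\mathcal P}$ satisfy a nontrivial semigroup relation. Cancelling a common prefix, and multiplying on the right if necessary, we find $p,q\in\bar{\mathcal P}$ with $ap=bq$. It follows that $\mathcal H/\mathcal Z=\bar{\mathcal P}\bar{\mathcal P}^{-1}$.

Set $\ell(ab^{-1})=\ell(a)-\ell(b)$. This is well defined: if $ab^{-1}=a'b'^{-1}$ and $bp=b'q$, then $ap=a'q$. It is additive: if $bp=a'q$, then $ab^{-1}a'b'^{-1}=(ap)(b'q)^{-1}$. So $\mathcal H/\mathcal Z$ has a nonzero homomorphism to $\mathbb Z$. Being nontrivial, it is ICC. □

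For the converse we need switching elements that all have the same image in $\mathbb Z$.

**Lemma 5.5.** *Let $\mathcal G$ be an ICC group without free subsemigroups, and let $\ell\colon\mathcal G\to\mathbb Z$ be a surjective homomorphism. Then every finite subset of $\mathcal G$ is switched by some $s$ with $\ell(s)=1$.*

*Proof.* Put $\mathcal N=\ker\ell$ and fix $t$ with $\ell(t)=1$. By Lemma 2.2 it suffices to rule out an element $g\ne1$ whose centralizer in $\mathcal N$ has finite index in $\mathcal N$. If $\ell(g)\ne0$, its centralizer in $\mathcal G$ would have finite index. So $g$ lies in the FC-centre of $\mathcal N$.

The group $\langle t^igt^{-i}:i\in\mathbb Z\rangle$ is finitely generated by (G3), and each of its generators has finitely many $\mathcal N$-conjugates. Hence the normal closure $\mathcal M$ of $g$ in $\mathcal G$ is finitely generated, and its centralizer $\mathcal N_0$ in $\mathcal N$ has finite index in $\mathcal N$. Since $\mathcal G$ is ICC, $\mathcal M$ is infinite. Its centre $\mathcal M_0=\mathcal M\cap\mathcal N_0$ is thus an infinite, finitely generated abelian group, normal in $\mathcal G$.

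By (G2), the group $\mathcal M_0\langle t\rangle$ has a nilpotent subgroup $\mathcal U$ of finite index. The nontrivial normal subgroup $\mathcal U\cap\mathcal M_0$ of $\mathcal U$ contains an element $h\ne1$ that is central in $\mathcal U$. The centralizer of $h$ contains $\mathcal N_0$ and a nonzero power of $t$, so it has finite index in $\mathcal G$. This is a contradiction. □

*Proof of Theorem 5.1.* Corollary 5.4 gives (1)⇒(2). The same proof gives (1)⇒(3). Replace $\Sigma_A$ by $E^{\mathbb Z}$, where $E$ is the support of the common distribution, and let $\psi(x)=x_0$. Declare every time a cut. The conclusions of Lemma 5.2 are then obvious, the measure is mixing of all orders, and the first part of (2.1) holds with $\kappa=1$. Nothing else was used.

Suppose (1) fails. If $g,h$ generate a free semigroup, number the symbols by nonnegative integers and put $\psi(x)=g^{x_0}h$. Products determine words, so (2) and (3) both fail.

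Otherwise $\mathcal G$ has an ICC section without free subsemigroups that maps onto $\mathbb Z$. Lifting the values of a map from a section can only shrink $S_A^\psi$. We may therefore assume that $\mathcal G$ and $\ell$ are as in Lemma 5.5.

Fix $y\in\Sigma_A$. Put $C_j=[y_0\dots y_{j-1}]$, with $C_0=\Sigma_A$, and now define the level by $l(x)=\max\{j:x\in C_j\}$. Choose positive integers $a,b$ with $a\eta>1$ and $a^2\theta^b<\eta$. Give $x$ the label
$$\lambda(x)=(l(x),\,x_0\dots x_{b\,l(x)}).$$
Its coding radius is at most $b\,l(x)$, which is integrable by (2.1). Order the labels first by level, and arbitrarily among the finitely many labels of each level.

Let $\Omega_j$ be the event that both of the following hold:

(a) each of the intervals $[-a^j,-1]$ and $[1,a^j]$ contains a time of level greater than $j$;

(b) the times of level $j$ in $[-a^j,a^j]$ carry distinct labels.

Applying (2.2) to successive blocks of length $j+1+L$, we see that (a) fails with probability at most
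$$2(1-c\eta^{j+1})^{\lfloor a^j/(j+1+L)\rfloor}.$$
This decays faster than any exponential. If times $i<i'$ of level $j$ carry the same label, then $x_{i'}\dots x_{i'+bj}$ is a prescribed function of $x_i\dots x_{i'-1}$. By (2.1) this has probability at most $\kappa^2\theta^{bj}$. So (b) fails with probability at most $9\kappa^2(a^2\theta^b)^j$.

It follows that $B=\bigcap_{j\ge J}\Omega_j$ has complement of measure $o(\eta^J)$. Since $\eta^J\le\mu(C_J)\to0$, we can fix $J$ so that both $B\cap C_J$ and $B\smallsetminus C_J$ have positive measure.

By Lemma 5.5, choose elements $s_\lambda$ with $\ell(s_\lambda)=1$ inductively. For $\lambda$ of level $j$, we require $s_\lambda$ to switch the set of products of at most $2a^j$ factors $s_{\lambda'}$ with $\lambda'<\lambda$, including the empty product. Put $\psi(x)=s_{\lambda(x)}$.

We claim that if $x\in B\cap C_J$, $x'\in B$, and $\psi_I(x)=\psi_I(x')$ for some interval $I\ni0$, then $x'\in C_J$. We argue by induction on $|I|$. Let $\lambda$ be the largest label occurring on $I$ in either point. Its level $j$ is at least $J$. In a point where $\lambda$ occurs, (a) forces $I\subset(-a^j,a^j)$, and (b) shows that $\lambda$ occurs only once.

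The switching conditions now imply that $\lambda$ occurs in both points, that the products to its left agree, and that the products to its right agree. Applying $\ell$ to the left products shows that $\lambda$ occurs at the same time $p$ in both points. If $p=0$, the claim follows. Otherwise apply the induction hypothesis to the component of $I\smallsetminus\{p\}$ containing $0$.

Thus no point of $B\cap C_J$ is $S_A^\psi$-equivalent to a point of $B\smallsetminus C_J$, and (2) fails.

To disprove (3), use i.i.d. labels $(l,w)$ instead. Let $\mathrm{Prob}(l\ge j)=2^{-j}$ and, given $l$, let $w$ be uniform on $\{0,1\}^{bl+1}$. The same estimates hold with $\eta=\theta=1/2$ and $C_j=\{l\ge j\}$. The elements $s_\lambda$ are distinct, so the claim shows that the i.i.d. sequence $(s_{\lambda_k})$ has nontrivial $\mathcal T^*$. □

## 6. CONTINUOUS MAPS

Call $\mathcal G$ *good* if the conclusion of [16, Theorem 3.3] holds for it, that is, if $\mu_\phi$ is ergodic under $S_A^\psi$ for all $A$, all $\phi$, and all continuous $\psi\colon\Sigma_A\to\mathcal G$.

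**Theorem 6.1.** *Let $\mathcal G$ be a countable group.*

1. *If $\mathcal G$ has no free subsemigroup, and each of its finitely generated indicable ICC sections has subexponential growth, then $\mathcal G$ is good. This includes all torsion groups, and all groups whose finitely generated subgroups have subexponential growth.*
2. *If $\mathcal G$ is linear or elementary amenable, then it is good if and only if all its finitely generated subgroups are virtually nilpotent.*

*Proof.* Passing to a higher block presentation, assume that $\psi$ depends only on $x_0$. In Section 5 we can then take $M=0$ and $Q=[w]$ for any symbol $w$. The loops are the words $u$ beginning with $w$ for which $uw$ is allowed.

For each symbol $e$ choose a word $p_e$, with $p_w$ empty, such that $p_ee$ is allowed and begins with $w$. Choose also a word $q_e$ beginning with $e$ such that $q_ew$ is allowed. Then
$$\bar\psi(x)=\psi(p_{x_0})\psi(x_0)\psi(p_{x_1})^{-1}=\psi(p_{x_0}x_0q_{x_1})\,\psi(p_{x_1}q_{x_1})^{-1}$$
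belongs to $\mathcal H$. Products of $\bar\psi$ telescope. Hence $S_A^{\bar\psi}=S_A^\psi$, and the finitely many values of $\bar\psi$ generate $\mathcal H$.

Suppose that ergodicity fails under the hypotheses of (1). By Corollary 5.4, $\mathcal H/\mathcal Z$ is a finitely generated indicable ICC section, so it has subexponential growth. Proposition 3.2 and Corollary 4.2 then give
$$\mathcal I(S_A^{\bar\psi})=\mathcal I(S_A^{\bar\psi\mathcal Z})=\mathcal I(R_A).$$
The last field is trivial, which is a contradiction. This proves (1).

The map $\psi(x)=g^{x_0}h$ used in Section 5 is continuous, so a good group has no free subsemigroup. Together with (G2) and (1), this proves (2). □

**Theorem 6.2.** *Let $\mathcal G$ be any countable group and $\psi\colon\Sigma_A\to\mathcal G$ a continuous map. Suppose there are $x\in\Sigma_A$ and $p\ge1$ such that $\sigma^px=x$ and $\psi_{[0,p)}(x)$ has finite order. Then every $\mu_\phi$ is ergodic under $S_A^\psi$.*

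*Proof.* Recode as above and take $w=x_0$. Then $u=x_0\dots x_{p-1}$ is a loop. If its weight has order $q$, the loops $u$ and $u^{q+1}$ have equal weights. Theorem 5.3 applies. □

## 7. EXAMPLES

The first two examples modify the lamplighter construction of [12] so that the lamps record times. Let $\Gamma$ be a group with a finite symmetric generating set $E$, and put $\mathcal V=\bigoplus_\Gamma\mathbb Z^2$. Let $\Gamma$ act on $\mathcal V$ by left translation, and let $t$ act on every summand by $(p,q)\mapsto(p,p+q)$. Define
$$\mathcal G_\Gamma=\mathcal V\rtimes(\Gamma\times\langle t\rangle),\qquad\psi(x)=v\,t\,x_0\quad(x\in E^{\mathbb Z}),$$
where $v\in\mathcal V$ equals $(1,0)$ at the identity and vanishes elsewhere.

Put $z_0=1$ and $z_{k+1}=z_kx_k$ for $k\in\mathbb Z$. The $\mathcal V$-component of $\psi_{[-n,n]}(x)$ is
$$\sum_{k=-n}^n(1,k+n)\,1_{\{z_{-n}^{-1}z_k\}}.$$
It takes the value $(1,n)$ somewhere if and only if $z_k\ne1$ for $0<|k|\le n$. Hence the set
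$$D=\{x:z_k\ne1\text{ for all }k\ne0\}$$
is $S^\psi$-invariant. Consider a fully supported Bernoulli measure whose random walk on $\Gamma$ is transient. The reflected walk is also transient, so $D$ has positive measure by independence of past and future. Its measure is less than $1$, since $x_1=x_0^{-1}$ has positive probability. Such a measure is therefore not ergodic under $S^\psi$.

*Example 7.1. Absence of free subsemigroups does not suffice.* Let $\Gamma$ be the first Grigorchuk group, an infinite torsion group of subexponential growth [9]. Its simple random walk is transient, because a recurrent group is virtually $\mathbb Z^d$ with $d\le2$ [22, Theorem 3.24]. So $\mathcal G_\Gamma$ is not good.

However, every element of $\mathcal G_\Gamma$ has a positive power in the normal subgroup $\mathcal V\rtimes\langle t\rangle$, which is nilpotent of class two. Thus $\mathcal G_\Gamma$ is an amenable group without free subsemigroups.

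*Example 7.2. Ergodicity can depend on the potential.* Take $\Gamma=\mathbb Z$ and $E=\{-1,1\}$. By the above, no biased Bernoulli measure of full support is ergodic under $S^\psi$.

For the fair coin, the walk stays within distance $n^{2/3}$ of the origin up to time $n$ with probability tending to $1$. On this event $\psi_{[0,n)}$ takes at most $\exp O(n^{2/3}\log n)$ values, and in any case it takes at most $2^n$. Its entropy is therefore $o(n)$, and the fair coin is ergodic by Theorem 4.1. In particular, topological transitivity of $S^\psi$ does not imply ergodicity of all Gibbs measures.

*Example 7.3. The three classes of groups are distinct.* The Grigorchuk group $\Gamma$ satisfies the conditions of Theorem 5.1, being torsion. It does not satisfy those of Theorem 3.1, being finitely generated and not virtually nilpotent.

Let $O$ be the $\Gamma$-orbit of the ray $1^\infty$ in the boundary of the binary tree. The permutational wreath product $\mathbb Z\wr_O\Gamma$ has subexponential growth [2], so it is good. The sum of the lamps maps it onto $\mathbb Z$. It is ICC, since the action on $O$ is faithful and transitive and both $O$ and the lamp group are infinite. So it does not satisfy the conditions of Theorem 5.1.

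## 8. QUESTIONS AND REMARKS

**8.1. Good groups.** Theorems 3.1 and 5.1 are exact for all countable groups. Theorem 6.1 is exact for linear and elementary amenable groups, but in general it gives only a sufficient condition. Examples 7.1 and 7.2 suggest that a full description of the good groups must involve recurrence of random walks. Is there such a description?

**8.2. Finite-valued processes.** By Corollary 4.2, subexponential growth implies $\mathcal T^*=\mathcal T$ for every finite-valued stationary process. The processes constructed for Theorem 3.1 take infinitely many values. Does every finitely generated group of exponential growth carry a finite-valued stationary process with $\mathcal T^*\ne\mathcal T$? By (G2) the answer is yes for linear and elementary amenable groups.

## REFERENCES

1. J. Aaronson, H. Nakada and O. Sarig, *Exchangeable measures for subshifts*, Ann. Inst. H. Poincaré Probab. Statist. **42** (2006), 727–751.
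2. L. Bartholdi and A. Erschler, *Growth of permutational extensions*, Invent. Math. **189** (2012), 431–455.
3. H. C. P. Berbee and W. Th. F. den Hollander, *Tail triviality for sums of stationary random variables*, Ann. Probab. **17** (1989), 1635–1645.
4. R. Bowen, *Some systems with unique equilibrium states*, Math. Systems Theory **8** (1974/75), 193–202.
5. C. Chou, *Elementary amenable groups*, Illinois J. Math. **24** (1980), 396–407.
6. A. Erschler and V. A. Kaimanovich, *Arboreal structures on groups and the associated boundaries*, arXiv:1903.02095.
7. J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, *Choquet–Deny groups and the infinite conjugacy class property*, Ann. of Math. **190** (2019), 307–320.
8. J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, *Strong amenability and the infinite conjugacy class property*, Invent. Math. **218** (2019), 833–851.
9. R. I. Grigorchuk, *Degrees of growth of finitely generated groups and the theory of invariant means*, Izv. Akad. Nauk SSSR Ser. Mat. **48** (1984), 939–985.
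10. W. Jaworski, *Countable amenable identity excluding groups*, Canad. Math. Bull. **47** (2004), 215–228.
11. V. A. Kaimanovich, *Double ergodicity of the Poisson boundary and applications to bounded cohomology*, Geom. Funct. Anal. **13** (2003), 852–861.
12. V. A. Kaimanovich and A. M. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. **11** (1983), 457–490.
13. G. Keller, *Equilibrium states in ergodic theory*, Cambridge University Press, 1998.
14. P. Longobardi, M. Maj and A. H. Rhemtulla, *Groups with no free subsemigroups*, Trans. Amer. Math. Soc. **347** (1995), 1419–1427.
15. B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. **29** (1954), 236–248.
16. K. Petersen and K. Schmidt, *Symmetric Gibbs measures*, Trans. Amer. Math. Soc. **349** (1997), 2775–2811.
17. K. Petersen and J.-P. Thouvenot, *Tail fields generated by symbol counts in measure-preserving systems*, Colloq. Math. **101** (2004), 9–23.
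18. J. M. Rosenblatt, *Invariant measures and growth conditions*, Trans. Amer. Math. Soc. **193** (1974), 33–53.
19. K. Schmidt, *Invariant cocycles, random tilings and the super-K and strong Markov properties*, Trans. Amer. Math. Soc. **349** (1997), 2813–2825.
20. K. Schmidt, *Tail-fields of products of random variables and ergodic equivalence relations*, Ergodic Theory Dynam. Systems **19** (1999), 1325–1341.
21. J. Tits, *Free subgroups in linear groups*, J. Algebra **20** (1972), 250–270.
22. W. Woess, *Random walks on infinite graphs and groups*, Cambridge University Press, 2000.
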